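\documentclass[oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title{On the stability of Frobenius direct images in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Mm}{\mathcal M}
\newcommand{\F}{{\sf F}}
\newcommand{\T}{{\sf T}}
\newcommand{\Sy}{{\sf S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{abstract}
Let $X$ be a smooth polarized projective variety of dimension $n$ in
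characteristic $p>0$. We prove that the Frobenius direct image of a
slope stable sheaf of any rank is slope stable if the strong
Harder--Narasimhan slopes of $\Omega^1_X$ are positive. This holds when
$\Omega^1_X$ is semistable of positive slope and $p\geq n-1$, so no
restriction on $p$ is needed for surfaces and threefolds. The case of
curves is a theorem of Sun. On surfaces the result was known for ranks
that are small compared to $p$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X$ be a smooth polarized projective variety of dimension $n$ over
an algebraically closed field of characteristic $p>0$, with cotangent
bundle $\Omega$ and absolute Frobenius morphism $\F$. We say that
$\F_*$ \emph{preserves (semi)stability} if $\F_*\Ww$ is slope
(semi)stable for every slope (semi)stable torsion-free sheaf $\Ww$. On
a curve of genus at least two, Lange and Pauly \cite{LP} proved that
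the direct image of a line bundle is stable, Mehta and Pauly \cite{MP}
that $\F_*$ preserves semistability, and Sun \cite{Sun} that it
preserves stability. Sun also took up the question in higher dimension.
He showed that $\F_*\Ww$ is semistable if $\mu(\Omega)\geq0$ and the
tensor products of $\Ww$ with all truncated symmetric powers of
$\Omega$ are semistable (see \cite{LY} for further estimates of this
kind). That hypothesis is hard to check, since tensor products do not
preserve semistability in characteristic $p$. A natural substitute for
the condition on the genus is that $\Omega$ be semistable of positive
slope. Under this assumption alone, the results known to us concern
surfaces. Line bundles were treated by Kitadai and Sumihiro \cite{KS}
and by Sun \cite{Sun2}. Liu and Zhou treated bundles of rank two for
$p\geq5$ \cite{LZ1} and bundles of rank $r$ for $p\geq r(r-1)^2+1$
\cite{LZ2}. On a given surface this leaves all but finitely many ranks
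undecided.

Here we prove that $\F_*$ preserves semistability if
$L_{\min}(\Omega)\geq0$, and stability if $L_{\min}(\Omega)>0$, in every
dimension and characteristic. The number $L_{\min}(\Omega)$ is the
limit of the normalized minimal slopes of the Frobenius pull-backs of
$\Omega$. The corresponding inequalities for $\mu_{\min}(\Omega)$ turn
out to be necessary. This determines all polarized surfaces on which
$\F_*$ preserves semistability or stability. It also answers the
question for varieties with semistable cotangent bundle when
$p\geq n-1$, and in particular for all such threefolds. We do not
decide the case where $\Omega$ is semistable of positive slope,
$p<n-1$ and $L_{\min}(\Omega)\leq0$, apart from semistability when
$L_{\min}(\Omega)=0$; we do not know whether this case occurs. Unlike
the earlier arguments, ours needs no estimate for the instability of
the Frobenius pull-backs of $\Ww$. We first replace $\Ww$ by its
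determinant, using a semi-invariant of matrices, and only then pull
back by Frobenius. This is why the rank plays no role.

\section{\bf Preliminaries}

Let $k$ be the ground field, $H$ the ample divisor, and $K=k(X)$.
Sheaves are coherent and torsion-free, and $\Ee_K$ is the generic fibre
of $\Ee$. We put $\deg\Ee=c_1(\Ee)H^{n-1}$ and
$\mu(\Ee)=\deg\Ee/\rk\Ee$, so that $\deg\F^*\Ee=p\deg\Ee$. Stability is
tested on nonzero subsheaves of smaller rank. The extreme slopes of the
Harder--Narasimhan (HN) filtration are denoted by $\mu_{\max}$ and
$\mu_{\min}$. These notions depend only on the restriction to a
\emph{big} open subset, that is, one whose complement has codimension
at least two. We pass to such subsets freely, and may therefore assume
that any finite collection of sheaves is locally free.

A sheaf is \emph{strongly semistable} if all its Frobenius pull-backs
are semistable. We use two standard facts.

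\begin{itemize}
\item[(A)] For any sheaf $\Vv$ and all large $e$, the HN factors of
$\F^{e*}\Vv$ are strongly semistable (\cite{Lan}, Theorem 2.7).
\item[(B)] A tensor product of strongly semistable sheaves, taken
modulo torsion, is strongly semistable (\cite{RR}, Theorem 3.23;
\cite{Lan}, Theorem 6.1).
\end{itemize}

Let $\Vv$ have rank $d$ and let $e$ be as in (A). List the slopes of
the HN factors of $\F^{e*}\Vv$, each repeated according to the rank of
the factor, and divide them by $p^e$. The resulting \emph{strong
slopes}
$$
L_{\max}(\Vv)=\lambda_1\geq\dots\geq\lambda_d=L_{\min}(\Vv)
$$
do not depend on $e$, and their sum is $\deg\Vv$. One has
$L_{\min}\leq\mu_{\min}$ and $\mu_{\max}\leq L_{\max}$. For
$\Vv=\Omega$ we put
$$
\kappa^+=\sum_i\max(\lambda_i,0),\qquad
\kappa^-=\sum_i\max(-\lambda_i,0),\qquad
\kappa=\kappa^+-\kappa^-=\deg\Omega .
$$
The sheaf $\F_*\Ww$ has rank $p^n\rk\Ww$, and its slope is given by the
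following well-known formula (see Lemma \ref{lem:gr}):
\begin{equation}\label{eq:slope}
p\,\mu(\F_*\Ww)=\mu(\Ww)+\frac{p-1}{2}\,\kappa .
\end{equation}

We can now state what is to be proved.

\begin{theorem}\label{th:main}
{\rm (i)} If $L_{\min}(\Omega)\geq0$, then $\F_*$ preserves
semistability. If $L_{\min}(\Omega)>0$, then $\F_*$ preserves stability.

{\rm (ii)} If $\F_*$ preserves semistability, then
$\mu_{\min}(\Omega)\geq0$. If $\F_*$ preserves stability, then
$\mu_{\min}(\Omega)>0$.
\end{theorem}

\begin{proof}
We begin with (ii). Let $\Qq$ be a stable quotient of $\Omega$ of slope
$\mu_{\min}(\Omega)$. The differential $\Oo_X\to\Omega\to\Qq$ gives an
$\Oo_X$-linear map $\F_*\Oo_X\to\F_*\Qq$. It is nonzero because exact
forms generate $\Omega$, and it is not injective because it kills $1$.
Hence $\mu(\F_*\Oo_X)\leq\mu(\F_*\Qq)$ if both sheaves are semistable,
and the inequality is strict if both are stable. Now apply
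\eqref{eq:slope}.

Under the hypotheses of (i) we have $\kappa^+=\kappa$. So (i) follows
from \eqref{eq:slope} and Theorem \ref{th:bound}, which is proved in
Sections 3 and 4.
\end{proof}

\begin{theorem}\label{th:bound}
For any $X$, any sheaf $\Ww$ and any nonzero subsheaf
$\Ee\subset\F_*\Ww$,
$$
p\,\mu(\Ee)\leq\mu_{\max}(\Ww)+\frac{p-1}{2}\,\kappa^+ .
$$
The inequality is strict if $L_{\min}(\Omega)>0$, the sheaf $\Ww$ is
stable, and $\rk\Ee<\rk\F_*\Ww$.
\end{theorem}

The condition $L_{\min}(\Omega)\geq0$ holds, for example, when $\Omega$
is generically generated by global sections, since this property passes
to Frobenius pull-backs and to their quotients. In the following cases
the two parts of Theorem \ref{th:main} match.

\begin{corollary}\label{cor:iff}
{\rm (i)} Suppose that $n=2$, or that $\Omega$ is semistable and
$p\geq n-1$. Then $\F_*$ preserves semistability if and only if
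$\mu_{\min}(\Omega)\geq0$, and it preserves stability if and only if
$\mu_{\min}(\Omega)>0$.

{\rm (ii)} Suppose that $p\geq n(n-1)\kappa$. Then $\F_*$ preserves
stability if and only if $\mu_{\min}(\Omega)>0$.
\end{corollary}

\begin{proof}
Part (i) is the combination of Theorem \ref{th:main} and Proposition
\ref{prop:Lmin} below. For (ii) we may assume $n\geq2$. If
$\mu_{\min}(\Omega)>0$, then all HN factors of $\Omega$ have positive
integral degree. Thus $\kappa\geq1$, $\mu_{\min}(\Omega)\geq1/n$ and
$\mu_{\max}(\Omega)\leq\kappa$, and Proposition \ref{prop:Lmin} gives
$L_{\min}(\Omega)>0$.
\end{proof}

We also obtain bounds that do not involve the rank. Write
${\rm I}=\mu_{\max}-\mu_{\min}$.

\begin{corollary}\label{cor:inst}
{\rm (i)} For any $X$ and $\Ww$ one has
$p\,{\rm I}(\F_*\Ww)\leq{\rm I}(\Ww)+(p-1)\kappa^-$.

{\rm (ii)} If $L_{\min}(\Omega)\geq0$ and $\Vv$ is semistable, then
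every HN slope of $\F^{e*}\Vv$ differs from $p^e\mu(\Vv)$ by at most
$(p^e-1)\kappa/2$.
\end{corollary}

\begin{proof}
On a big open subset, duality for $\F$ gives
$(\F_*\Ww)^\vee=\F_*(\Ww^\vee\otimes\omega_X^{1-p})$. Applying Theorem
\ref{th:bound} to this sheaf, we get
$$
p\,\mu_{\min}(\F_*\Ww)\geq\mu_{\min}(\Ww)+(p-1)\kappa-\frac{p-1}{2}\,\kappa^+ .
$$
Together with the bound for $\mu_{\max}(\F_*\Ww)$ this proves (i).

For (ii), let $\Qq$ be the last HN factor of $\F^{e*}\Vv$. By
adjunction there is a nonzero map from $\Vv$ to $\F^e_*\Qq$, and the
latter sheaf is semistable. Iterating \eqref{eq:slope}, we get
$p^e\mu(\Vv)\leq\mu(\Qq)+(p^e-1)\kappa/2$. The same argument for
$\Vv^\vee$ bounds the first slope.
\end{proof}

\begin{remark}
The bound of Theorem \ref{th:bound} is attained for $\Ww=\Oo_X$ on any
product of curves: take for $\Ee$ the exterior product of $\Oo_C$ over
the rational factors and of $\F_*\Oo_C$ over the others. The bound of
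Corollary \ref{cor:inst}(ii) is attained by $\Vv=\F^e_*\Oo_X$, whose
pull-back surjects onto $\Oo_X$.
\end{remark}

As in \cite{Sun} and \cite{KS}, we start from the canonical filtration
of $\F^*\F_*\Ww$, introduced for curves in \cite{JRXY}. It turns $\Ee$
into a subsheaf of a tensor product. The use of invariant theory to
bound the degree of such a subsheaf goes back to Bogomolov and to
Ramanan and Ramanathan \cite{RR}. We let only the linear group of $\Ww$
act; stability conditions of this kind for subspaces of a tensor
product appear in the work of Bost and Chen \cite{BC}. The point is
that the resulting condition is insensitive to inseparable field
extensions.

\section{\bf Proof of Theorem \ref{th:bound}}

For a vector bundle $\Vv$, let $\T(\Vv)=\bigoplus_l\T^l(\Vv)$ be the
quotient of the symmetric algebra by the ideal generated by the $p$-th
powers of local sections of $\Vv$. This construction commutes with base
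change. For a $K$-vector space $V$ with basis $x_1,\dots,x_d$ it gives
$$
\T(V)=K[x_1,\dots,x_d]/(x_1^p,\dots,x_d^p).
$$
Let $W$ be another vector space. We call a subspace
$G\subset W\otimes\T(V)$ \emph{closed} if it is graded by total degree
and is stable under the $K$-linear operators
$\partial_i=1\otimes\partial/\partial x_i$. This property does not
depend on the basis and is preserved by field extensions. A subsheaf of
$\Ww\otimes\T(\Vv)$ is called closed if its generic fibre is.

The first lemma is essentially contained in \cite{Sun}, Section 3. We
include the short argument.

\begin{lemma}\label{lem:gr}
To each subsheaf $\Ee\subset\F_*\Ww$ one can attach a closed subsheaf
$\Gg\subset\Ww\otimes\T(\Omega)$ with $\rk\Gg=\rk\Ee$ and
$\deg\Gg=p\deg\Ee$. For $\Ee=\F_*\Ww$ one has
$\Gg=\Ww\otimes\T(\Omega)$.
\end{lemma}

\begin{proof}
Let $\mathcal B=\Oo_X\otimes_{\Oo_X^p}\Oo_X$, and let $\mathcal I$ be
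the kernel of the multiplication map $\mathcal B\to\Oo_X$. Then
$$
\F^*\F_*\Ww=\Ww\otimes_{\Oo_X^p}\Oo_X=\Ww\otimes_{\Oo_X}\mathcal B,
$$
with $\Oo_X$ acting through the second factor of $\mathcal B$. Given
\'etale coordinates $t_1,\dots,t_n$, put
$y_i=1\otimes t_i-t_i\otimes1$. Then
$\mathcal B=\Oo_X[y_1,\dots,y_n]/(y_1^p,\dots,y_n^p)$, the $y_i$
generate $\mathcal I$, and the canonical isomorphism
$\mathcal I/\mathcal I^2=\Omega$ takes $y_i$ to $dt_i$. So the
$\mathcal I$-adic filtration of $\F^*\F_*\Ww$ has associated graded
sheaf $\Ww\otimes\T(\Omega)$.

Since $\F$ is flat, $\F^*\Ee=\Ee\otimes_{\Oo_X^p}\Oo_X$ is a subsheaf of
$\F^*\F_*\Ww$. Let $\Gg$ be its associated graded sheaf for the induced
filtration. It has the stated rank and degree. The operator
$1\otimes\partial/\partial t_i$ preserves $\F^*\Ee$ and sends
$(w\otimes1)y^m$ to $m_i(w\otimes1)y^{m-\epsilon_i}$, where $\epsilon_i$
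is the $i$-th unit vector. It therefore lowers the filtration by one
step and induces $\partial_i$ on the graded sheaf. Hence $\Gg$ is
closed.
\end{proof}

The bundle $\T^l(\Omega)$ has slope $l\kappa/n$, and the average degree
of the monomials in $\T(\Omega)$ is $n(p-1)/2$. This gives
\eqref{eq:slope}.

We need two definitions. Let $W\neq0$ and $T$ be finite-dimensional
vector spaces over a field. A subspace $G\subset W\otimes T$ is
\emph{balanced} if
\begin{equation}\label{eq:bal}
\dim\bigl(G\cap(W'\otimes T)\bigr)\leq\frac{\dim G}{\dim W}\,\dim W'
\qquad\text{for all subspaces }W'\subset W .
\end{equation}
For subsheaves the term refers to the generic fibre.

Next, let $\Phi$ denote either the functor $\T$ or the identity functor.
A basis $x_1,\dots,x_d$ of $V$ makes $W\otimes\Phi(V)$ and its exterior
powers into $\mathbb Z^d$-graded spaces, with $W\otimes x^m$ in degree
$m$. If $G\subset W\otimes\Phi(V)$ has dimension $g>0$, the
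\emph{weights} of $G$ are the degrees of the nonzero homogeneous
components of a generator of the line $\wedge^gG$. For
$\lambda\in\mathbb R^d$ put
$$
h_\lambda(G)=\max\{\langle\chi,\lambda\rangle:\ \chi\text{ is a weight of }G\}.
$$

Now let $\Vv$ be a vector bundle of rank $d$ on a big open subset, with
strong slopes $\lambda=(\lambda_1,\dots,\lambda_d)$. Fix $e$ as in (A).
Fix also a basis $x_1,\dots,x_d$ of $(\F^{e*}\Vv)_K$ that is
\emph{adapted}, meaning that each term of the HN filtration is
generically spanned by an initial segment of it. For a nonzero subsheaf
$\Gg\subset\Ww\otimes\Phi(\Vv)$ we set
$$
h(\Gg)=h_\lambda\bigl((\F^{e*}\Gg)_K\bigr),
$$
computed in this basis. The central estimate is as follows. Note that
it makes no semistability assumption on $\Ww$.

\begin{lemma}\label{lem:key}
If $\Gg\subset\Ww\otimes\Phi(\Vv)$ is nonzero and balanced, then
$$
\deg\Gg\leq\rk\Gg\cdot\mu(\Ww)+h(\Gg).
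$$
\end{lemma}

\begin{proof}
We may assume that $\Gg$ and $\Ww$ are locally free, of ranks $g$ and
$w$. Let $a,b$ be positive integers with $ag=bw$. A local homomorphism
$B:\Phi(\Vv)^{\oplus a}\to\Oo_X^{\oplus b}$ determines a map of bundles
of equal rank
\begin{equation}\label{eq:B}
\Gg^{\oplus a}\longrightarrow\Ww\otimes\Phi(\Vv)^{\oplus a}
\xrightarrow{\ 1\otimes B\ }\Ww^{\oplus b}.
\end{equation}
Its determinant is a homogeneous polynomial of degree $ag$ in $B$. In
other words, it is a homomorphism
$$
\sigma:\ \Mm=(\det\Gg)^{\otimes a}\otimes(\det\Ww)^{\otimes(-b)}
\longrightarrow\Sy^{ag}\bigl(\Phi(\Vv)^{\oplus ab}\bigr).
$$
By Proposition \ref{prop:det} below, $a$ and $b$ can be chosen so that
$\sigma\neq0$. We have
\begin{equation}\label{eq:degM}
\deg\Mm=a\bigl(\deg\Gg-g\,\mu(\Ww)\bigr).
\end{equation}

The construction of $\sigma$ commutes with pull-back by $\F^e$. In the
chosen basis, $\F^{e*}\sigma$ is given at the generic point by a nonzero
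polynomial in the entries $z_{m,i,j}$ of $B$. Here $z_{m,i,j}$ is the
$j$-th coordinate of the image of the monomial $x^m$ of the $i$-th
summand, and it has weight $m$ for the diagonal torus of ${\bf GL}_d$.
Let $\gamma$ generate $\wedge^g(\F^{e*}\Gg)_K$, and let $\gamma^{(i)}$ be
its copy in the $i$-th summand. By \eqref{eq:B}, our polynomial is
$$
\wedge^{ag}(1\otimes B)\bigl(\gamma^{(1)}\wedge\dots\wedge\gamma^{(a)}\bigr).
$$
The map $\wedge^{ag}(1\otimes B)$ takes a homogeneous element of degree
$\chi\in\mathbb Z^d$ to a polynomial of weight $\chi$. Hence every weight
$\chi$ that occurs in $\F^{e*}\sigma$ is a sum of $a$ weights of
$(\F^{e*}\Gg)_K$, and so satisfies
$\langle\chi,\lambda\rangle\leq a\,h(\Gg)$.

On the other hand, Proposition \ref{prop:weight} below, applied to
$\F^{e*}\Vv$ and $\F^{e*}\sigma$, shows that
$p^e\deg\Mm\leq\langle\chi,p^e\lambda\rangle$ for one of these weights.
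Thus $\deg\Mm\leq a\,h(\Gg)$, and \eqref{eq:degM} gives the lemma.
\end{proof}

An arbitrary subsheaf can be cut into balanced pieces.

\begin{lemma}\label{lem:filt}
Let $\Gg\subset\Ww\otimes\Phi(\Vv)$ be nonzero. There is a filtration
$0=\Ww_0\subsetneq\dots\subsetneq\Ww_t=\Ww$ by saturated subsheaves with
the following properties. Put
$$
\Gg_j=\Gg\cap(\Ww_j\otimes\Phi(\Vv)),\qquad
\Gg^j=\Gg_j/\Gg_{j-1},\qquad \Ww^j=\Ww_j/\Ww_{j-1}.
$$
Then each $\Gg^j\subset\Ww^j\otimes\Phi(\Vv)$ is balanced, and
\begin{equation}\label{eq:abel}
\sum_j\rk\Gg^j\cdot\mu(\Ww^j)\leq\rk\Gg\cdot\mu_{\max}(\Ww).
\end{equation}
If $\Ww$ is stable and $t\geq2$, the inequality is strict.
\end{lemma}

\begin{proof}
Write $G$, $W$ and $T$ for the generic fibres of $\Gg$, $\Ww$ and
$\Phi(\Vv)$. Let $\rho_1$ be the maximum of
$\dim(G\cap(W'\otimes T))/\dim W'$ over nonzero $W'\subset W$. Among the
subspaces attaining it, choose $W_1$ of largest dimension. Then
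$G_1=G\cap(W_1\otimes T)$ is balanced in $W_1\otimes T$. For
$W'\supsetneq W_1$ the space
$$
(G/G_1)\cap\bigl((W'/W_1)\otimes T\bigr)=\bigl(G\cap(W'\otimes T)\bigr)/G_1
$$
has dimension less than $\rho_1\dim(W'/W_1)$. Repeat the construction
with $G/G_1\subset(W/W_1)\otimes T$, and so on, and pass to the
corresponding saturated subsheaves of $\Ww$. The pieces $\Gg^j$ are
balanced, and the ratios $\rho_j=\rk\Gg^j/\rk\Ww^j$ satisfy
$\rho_1>\dots>\rho_t\geq0$.

Put $\rho_{t+1}=0$. The left side of \eqref{eq:abel} equals
$$
\sum_j\rho_j\deg\Ww^j=\sum_j(\rho_j-\rho_{j+1})\deg\Ww_j ,
$$
and similarly $\rk\Gg=\sum_j(\rho_j-\rho_{j+1})\rk\Ww_j$. It remains to
use $\deg\Ww_j\leq\rk\Ww_j\cdot\mu_{\max}(\Ww)$. If $\Ww$ is stable and
$t\geq2$, this is strict for $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bound}]
Take $\Vv=\Omega$ and $\Phi=\T$. Let $\Gg$ be the closed subsheaf
attached to $\Ee$ by Lemma \ref{lem:gr}, and apply Lemma \ref{lem:filt}
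to it. Each $\Gg_j$ is an intersection of two closed subsheaves, so the
$\Gg_j$ and the $\Gg^j$ are closed. The spaces $(\F^{e*}\Gg^j)_K$ are
obtained from the generic fibres by the finite field extension
$\F^e:K\to K$, so they are closed too. For $\Gg^j\neq0$, Proposition
\ref{prop:height} below gives
\begin{equation}\label{eq:height}
h(\Gg^j)\leq\rk\Gg^j\cdot\frac{p-1}{2}\,\kappa^+ .
\end{equation}
Summing the inequalities of Lemma \ref{lem:key} over these $j$ and using
\eqref{eq:abel}, we obtain
$$
p\deg\Ee=\sum_j\deg\Gg^j\leq
\rk\Ee\cdot\Bigl(\mu_{\max}(\Ww)+\frac{p-1}{2}\,\kappa^+\Bigr).
$$

Suppose that equality holds, that $\Ww$ is stable, and that
$L_{\min}(\Omega)>0$. Then $t=1$, so $\Gg$ is balanced, and
\eqref{eq:height} is an equality. By Proposition \ref{prop:height},
$(\F^{e*}\Gg)_K=W'\otimes\T((\F^{e*}\Omega)_K)$ for a nonzero subspace
$W'\subset(\F^{e*}\Ww)_K$. The space $(\F^{e*}\Gg)_K$ is balanced by
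Proposition \ref{prop:det}(i), and \eqref{eq:bal} for $W'$ reads
$p^n\leq\rk\Gg/\rk\Ww$. Hence $\rk\Ee=\rk\F_*\Ww$.
\end{proof}

The other choice of $\Phi$ gives an estimate for tensor products, which
will be needed in Proposition \ref{prop:Lmin}.

\begin{corollary}\label{cor:tensor}
For a sheaf $\Ww$ and a vector bundle $\Vv$ on a big open subset,
$$
\mu_{\max}(\Ww\otimes\Vv)\leq\mu_{\max}(\Ww)+L_{\max}(\Vv).
$$
In particular, $\Ww\otimes\Vv$ is semistable if $\Ww$ is semistable and
$\Vv$ is strongly semistable.
\end{corollary}

\begin{proof}
Let $\Phi$ be the identity functor. A weight of a subspace of dimension
$g$ is then a sum of $g$ unit vectors, so
$h(\Gg)\leq\rk\Gg\cdot L_{\max}(\Vv)$ for every nonzero $\Gg$. Apply
Lemma \ref{lem:key} to the pieces given by Lemma \ref{lem:filt}.
\end{proof}

\section{\bf End of the proof}

We shall use the following theorem, which holds over an algebraically
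closed field of any characteristic. It results from King's
semistability criterion \cite{King} and the description of
semi-invariants of quivers as determinants \cite{DW}, \cite{DZ}; see
\cite{IQS} for this formulation.

\begin{itemize}
\item[(C)] Let $E$ and $E'$ be vector spaces of the same finite
dimension and let $A\subset\Hom(E,E')$ be a subspace. For $U\subset E$
write $A(U)=\sum_{\alpha\in A}\alpha(U)$. If $\dim A(U)\geq\dim U$ for all
subspaces $U$, then $A\otimes{\rm Mat}_c$ contains an isomorphism
$E^{\oplus c}\to E'^{\oplus c}$ for some $c\geq1$.
\end{itemize}

\begin{proposition}\label{prop:det}
Let $G\subset W\otimes T$ be a nonzero balanced subspace over $K$, and
put $g=\dim G$, $w=\dim W$.

{\rm (i)} The subspace $G$ remains balanced over every algebraic
extension of $K$.

{\rm (ii)} There are $a,b>0$ with $ag=bw$ such that the determinant of
$$
G^{\oplus a}\longrightarrow W\otimes T^{\oplus a}
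\xrightarrow{\ 1\otimes B\ }W^{\oplus b}
$$
is a nonzero polynomial in $B\in\Hom(T^{\oplus a},K^b)$.
\end{proposition}

\begin{proof}
We first check that $G^{\oplus N}\subset W^{\oplus N}\otimes T$ is
balanced. Given $W'\subset W^{\oplus N}$, let $W'_1$ be its intersection
with the first summand and $W'_2$ its projection to the sum of the
others. Then
$$
\dim\bigl(G^{\oplus N}\cap(W'\otimes T)\bigr)\leq
\dim\bigl(G\cap(W'_1\otimes T)\bigr)+
\dim\bigl(G^{\oplus(N-1)}\cap(W'_2\otimes T)\bigr).
$$
By induction on $N$ the right side is at most $(g/w)\dim W'$.

It suffices to prove (i) for an extension $K'/K$ of finite degree $N$,
separable or not. Over $K$, the inclusion
$G\otimes K'\subset(W\otimes K')\otimes T$ is isomorphic to
$G^{\oplus N}\subset W^{\oplus N}\otimes T$. Regard a $K'$-subspace
$W'\subset W\otimes K'$ as a $K$-subspace, apply the inequality just
proved, and divide by $N$. This gives \eqref{eq:bal} over $K'$.

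For (ii) we may now replace $K$ by its algebraic closure. Let
$A_0\subset\Hom(G,W)$ consist of the restrictions of the maps
$1\otimes\tau$ with $\tau\in T^\vee$. Any subspace $G'\subset G$ lies in
$A_0(G')\otimes T$, so \eqref{eq:bal} gives
$w\dim G'\leq g\dim A_0(G')$. Put
$$
A=A_0\otimes\Hom(K^w,K^g)\subset\Hom(G\otimes K^w,\,W\otimes K^g).
$$
For $U\subset G\otimes K^w$, let $G'$ be the smallest subspace with
$U\subset G'\otimes K^w$. Then $A(U)=A_0(G')\otimes K^g$, whence
$\dim A(U)\geq w\dim G'\geq\dim U$. By (C), the space
$A_0\otimes\Hom(K^{wc},K^{gc})$ contains an isomorphism for some $c$. Its
elements are exactly the maps in (ii) for $a=wc$ and $b=gc$.
\end{proof}

For a representation $R$ of ${\bf GL}_d$ and a vector bundle $\Vv$ of
rank $d$, let $R(\Vv)$ be the associated bundle. A basis of $\Vv_K$
identifies $R(\Vv)_K$ with $R\otimes_kK$, and so decomposes it into
weight spaces.

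\begin{proposition}\label{prop:weight}
Let $\Vv$ be a vector bundle of rank $d$ on a big open subset, whose HN
factors $\Aa_1,\dots,\Aa_s$ are strongly semistable. Let
$\nu\in\mathbb R^d$ be the vector of its strong slopes, and fix an
adapted basis of $\Vv_K$. Let $R$ be a finite-dimensional polynomial
representation of ${\bf GL}_d$, let $\Mm$ be a line bundle, and let
$\sigma:\Mm\to R(\Vv)$ be nonzero. Then $\sigma$ has a nonzero component
of some weight $\chi$ with $\deg\Mm\leq\langle\chi,\nu\rangle$.
\end{proposition}

\begin{proof}
We may assume that the $\Aa_j$ are locally free, of ranks $d_j$. The HN
filtration reduces the structure group of $\Vv$ to a parabolic subgroup
$\bf P$ with Levi quotient ${\bf L}=\prod_j{\bf GL}_{d_j}$. The adapted
basis is a rational section of this reduction. Choose a composition
series $(R_i)$ of $R$ as a $\bf P$-module. It gives a filtration of
$R(\Vv)$ by subbundles $R_i(\Vv)$. Let $i$ be minimal such that $\sigma$
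takes values in $R_i(\Vv)$, and put $N=R_i/R_{i-1}$. Then $\sigma$
induces a nonzero map $\Mm\to N(\Vv)$. In particular, $\sigma$ has a
nonzero component of some weight $\chi$ of $N$.

The module $N$ is a simple polynomial $\bf L$-module. The scalars of
${\bf GL}_{d_j}$ act on it by the $c_j$-th power for some $c_j\geq0$. So
the coordinates of $\chi$ in the $j$-th block add up to $c_j$, and
$$
\langle\chi,\nu\rangle=c,\qquad\text{where }c=\sum_jc_j\,\mu(\Aa_j).
$$
It is enough to show that $N(\Vv)$ is semistable of slope $c$.

If $N'$ is any nonzero $\bf L$-module with the same central character,
then its determinant is the character $\prod_j\det_j^{\,c_j\dim N'/d_j}$.
Hence $N'(\Vv)$ has slope $c$. Now $N$ is a subquotient of
$\bigotimes_j(k^{d_j})^{\otimes c_j}$, since its highest weight is the
highest weight of a suitable tensor product of exterior powers. The
bundle $\bigotimes_j\Aa_j^{\otimes c_j}$ is semistable by (B). Subbundles
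and quotient bundles of a semistable bundle that have the same slope as
that bundle are semistable. Therefore $N(\Vv)$ is semistable.
\end{proof}

For $n=1$ the next statement is the inequality on ranks used by Sun
\cite{Sun} for curves. Passing to leading terms allows one to apply it
to each variable separately.

\begin{proposition}\label{prop:height}
Let $T=K[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$, let $G\subset W\otimes T$ be
a closed subspace of dimension $g>0$, and let $\lambda\in\mathbb R^n$.
Then
$$
h_\lambda(G)\leq g\,\frac{p-1}{2}\sum_i\max(\lambda_i,0).
$$
If all $\lambda_i$ are positive and equality holds, then $G=W'\otimes T$
for a subspace $W'\subset W$.
\end{proposition}

\begin{proof}
Order $\mathbb Z^n$ by the value of $\langle m,\lambda\rangle$, breaking
ties lexicographically. This total order is invariant under
translations. For $m\in\{0,\dots,p-1\}^n$, consider the elements of $G$
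that involve no monomial larger than $x^m$. Let $W_m\subset W$ be the
space of their coefficients at $x^m$, and put $r_m=\dim W_m$. Then $G$
has a basis in which exactly $r_m$ vectors have leading monomial $x^m$.
Expanding the exterior product of this basis, we get
\begin{equation}\label{eq:lead}
\sum_mr_m=g,\qquad
h_\lambda(G)\leq\sum_mr_m\langle m,\lambda\rangle
=\sum_i\lambda_i\sum_mr_mm_i .
\end{equation}

Suppose that $v\in G$ has leading term $w\otimes x^m$ and that $m_i>0$.
Since $m_i$ is nonzero in $K$, the vector $\partial_iv\in G$ has leading
term $m_iw\otimes x^{m-\epsilon_i}$. So $W_m\subset W_{m-\epsilon_i}$.
Along a line parallel to the $i$-th axis, the numbers $r_m$ therefore
form a sequence $u_0\geq\dots\geq u_{p-1}$. For such a sequence
$$
\sum_jj\,u_j-\frac{p-1}{2}\sum_ju_j=\frac1p\sum_{j<l}(l-j)(u_l-u_j)\leq0,
$$
with equality only if it is constant. Summing over all these lines gives
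$$
0\leq\sum_mr_mm_i\leq g\,\frac{p-1}{2}
$$
for each $i$. The required inequality now follows from \eqref{eq:lead}.

If all $\lambda_i$ are positive and equality holds, then $r_m$ is
constant along every such line. So $r_m=g/p^n$ for all $m$. Let
$m^\circ=(p-1,\dots,p-1)$ and $W'=W_{m^\circ}$. The space $G$ is graded,
and $x^{m^\circ}$ is the only monomial of top degree, so
$W'\otimes x^{m^\circ}\subset G$. Applying the operators $\partial_i$, we
get $W'\otimes T\subset G$. Both spaces have dimension $g$.
\end{proof}

Theorems \ref{th:main} and \ref{th:bound} and Corollary \ref{cor:tensor}
are now proved. For Corollary \ref{cor:iff} we still have to compare
$L_{\min}(\Omega)$ with $\mu_{\min}(\Omega)$. Estimates of this type are
due to Langer \cite{Lan}. We run the usual argument with the canonical
connection, because we need a strict inequality when $p=n-1$.

\begin{proposition}\label{prop:Lmin}
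Suppose that $\mu_{\min}(\Omega)\geq0$ and $p\geq n-1$.

{\rm (i)} If $\Omega$ is semistable, then $L_{\min}(\Omega)\geq0$. If
moreover $\mu(\Omega)>0$, then $L_{\min}(\Omega)>0$.

{\rm (ii)} If $\Omega$ is not semistable, then
$L_{\min}(\Omega)\geq\mu_{\min}(\Omega)-\frac{n-2}{p}\,\mu_{\max}(\Omega)$.
\end{proposition}

\begin{proof}
Put $\ell=L_{\max}(\Omega)$, so that
$\ell\geq\mu_{\max}(\Omega)\geq0$, and write
$\delta=L_{\max}-L_{\min}$. Let $\Vv$ be a sheaf with HN factors
$\Aa_1,\dots,\Aa_s$ of slopes $a_1>\dots>a_s$. We have
$L_{\max}(\Vv)\leq\max_iL_{\max}(\Aa_i)$ and
$L_{\min}(\Vv)\geq\min_iL_{\min}(\Aa_i)$. Since
$L_{\min}(\Aa_i)\leq a_i\leq L_{\max}(\Aa_i)$, it follows that
\begin{equation}\label{eq:delta}
\delta(\Vv)\leq a_1-a_s+\sum_i\delta(\Aa_i).
\end{equation}

We claim that a semistable sheaf $\Vv$ of rank $r$ satisfies
\begin{equation}\label{eq:langer}
\delta(\Vv)\leq(r-1)\,\ell/p,
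\end{equation}
and that the inequality is strict if $r\geq2$ and
$\ell>\mu_{\max}(\Omega)$. We use induction on $r$. The claim is clear if
$\Vv$ is strongly semistable. Otherwise, since
$\delta(\F^*\Vv)=p\,\delta(\Vv)$, we may replace $\Vv$ by its last
semistable Frobenius pull-back.

Let $0=\Vv_0\subset\dots\subset\Vv_s=\F^*\Vv$ be the HN filtration, with
$s\geq2$ and slopes $a_i$. For $0<i<s$ the canonical connection does not
preserve $\Vv_i$. Indeed, otherwise $\Vv_i$ would descend to a
destabilizing subsheaf of $\Vv$ by Cartier's theorem (\cite{Katz},
Theorem 5.1). So the connection induces a nonzero $\Oo_X$-linear map
$\Vv_i\to(\F^*\Vv/\Vv_i)\otimes\Omega$. Corollary \ref{cor:tensor} gives
$a_i\leq a_{i+1}+\ell$. By \eqref{eq:delta} and the induction hypothesis,
$$
p\,\delta(\Vv)\leq(s-1)\,\ell+(r-s)\,\ell/p\leq(r-1)\,\ell .
$$
Assume now that $\ell>\mu_{\max}(\Omega)$. If $s<r$, the second
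inequality is strict. If $s=r$, all HN factors of $\F^*\Vv$ have rank
one, and the same map gives $a_i\leq a_{i+1}+\mu_{\max}(\Omega)$. Then the
first inequality is strict. This proves the claim.

Let $\Omega$ be semistable. If $\ell=\mu(\Omega)$, then all strong slopes
of $\Omega$ equal $\mu(\Omega)$. If $\ell>\mu(\Omega)$, then $n\geq2$, and
the claim gives $\delta(\Omega)<(n-1)\ell/p\leq\ell$, that is,
$L_{\min}(\Omega)>0$. This proves (i).

If $\Omega$ is not semistable, it has at least two HN factors. Then
\eqref{eq:delta} and \eqref{eq:langer} give
$$
L_{\min}(\Omega)\geq\mu_{\min}(\Omega)-\mu_{\max}(\Omega)
+\Bigl(1-\frac{n-2}{p}\Bigr)\ell .
$$
The coefficient of $\ell$ is positive and $\ell\geq\mu_{\max}(\Omega)$,
which proves (ii).
\end{proof}

\end{document}
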